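# The decreasing step Euler scheme of a Lévy driven SDE is eventually exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe, at the multiples of a fixed time $\tau$, the Euler scheme with decreasing step $(\gamma_n)$ of a mean-reverting SDE driven by a Lévy process with Lévy measure $\pi$. Under nondegeneracy assumptions on the noise, we prove that the scheme can be coupled with a stationary solution so that, a.s., the two are *equal* at all but finitely many observation times, as soon as
$$\sum_n\gamma_n\Big(\gamma_n^2+\int(\gamma_n^2|y|^2\wedge1)\,\pi(dy)\Big)<+\infty .$$
We also show that this condition is sharp. For $\gamma_n=n^{-\theta}$, the threshold is $\theta>1/3$ for a square integrable noise and $\theta>1/(1+r)$ for an $r$-stable noise. Neither a contraction property nor uniqueness of the invariant measure is required. As a consequence, the limit theorems for the exact stationary sequence pass to the scheme, for arbitrary measurable test functions.

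## 1. Introduction

### 1.1. Objectives and motivations

The subject of this paper is the long time behavior of the Euler scheme with decreasing step. Lamberton and Pagès [14] for diffusions, and Panloup [19] for Lévy driven SDEs, proved that its weighted empirical measures converge to the invariant measure when the latter is unique. Many other properties of the stationary solution have since been recovered for the scheme, each by its own proof and for its own class of test functions.

We address the question which underlies these results: *when does one run of the scheme have all the asymptotic properties of an exact stationary trajectory?* We show that there is a sharp threshold on the steps. On one side of it, the scheme, read at regularly spaced times, coincides from some time on with an exact stationary solution, so that the limit theorems transfer all at once. On the other side, the two laws are singular.

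### 1.2. The stochastic differential equation

We consider the $\mathbb R^d$-valued solution to
$$dX_t=b(X_{t^-})\,dt+\sigma(X_{t^-})\,dW_t+\kappa(X_{t^-})\,dZ_t. \tag{1}$$
Here $W$ is an $l$-dimensional Brownian motion and $Z=Y+N$ is an independent $\mathbb R^d$-valued Lévy process with Lévy measure $\pi$. The process $Y$ is the compensated sum of the jumps of size at most $1$, and $N$ is the sum of the other jumps. We denote by $(P_t)$ the semigroup of $X$ and by $A$ its generator.

### 1.3. Background on decreasing step schemes

A CLT for the empirical measures is proved in [14] for smooth functions of the form $A\varphi$. For steps $n^{-\theta}$, it holds without bias when $\theta>1/3$. It was extended to jumps in [20], to path functionals in [16] and to abstract schemes in [18]; see also [21]. Weak convergence of the shifted trajectory to the stationary process is studied in [3]. Wasserstein or total variation bounds for the law at *one* time are obtained in [17], [1] and, with a constant step, [5]. Our results concern the total variation distance for the *whole infinite future* of the observed scheme.

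On a bounded time interval, the closest works are the error expansions of Bally and Talay [2] and of Konakov and Menozzi [12], and the Hellinger bounds of Clément [6] for locally stable noises. The passage to an infinite horizon follows Kakutani's theorem [11] and its extension to dependent sequences by Kabanov, Liptser and Shiryaev (see [10], Chapters IV and V).

Exact simulation (see [4] and its references) pursues a different aim with specially designed algorithms. We study the plain Euler scheme, and do not claim that the time from which it is exact can be observed.

### 1.4. Difficulties induced by the infinite horizon and by the jumps

Over a period of length $\tau$, a scheme with step $\gamma$ makes an error of order at best $\gamma$ in total variation. Adding up these errors requires $\sum\gamma_n^2<\infty$. To reach the true threshold, we show that for light tails the error is also of order $\gamma$ in Hellinger distance, for which it is the *squares* that add up.

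The jumps raise two further obstacles. First, at a large distance $|x|$ from the origin, the error on the drift is of order $\gamma|x|$, and heavy tails often send the process to such distances. This is what moves the threshold. Second, when $\kappa$ is not constant, the scheme makes an error of order one when two jumps fall in the same step. This has probability of order $\gamma$ in each period, which is too large to be neglected. We must show that such events cannot be recognized from the observations.

### 1.5. Construction of the procedure

Let $(\gamma_n)_{n\ge1}$ be a nonincreasing sequence of positive numbers such that $\gamma_n\to0$ and $\Gamma_n=\gamma_1+\dots+\gamma_n\to+\infty$. Fix $\tau>0$. Our grid consists of the times $\Gamma_n$ and of the observation times $m\tau$, $m\in\mathbb N$. Denote by $\underline t$ the last grid point in $[0,t]$. The Euler scheme is
$$\bar X_t=x_0+\int_0^tb(\bar X_{\underline s})\,ds+\int_0^t\sigma(\bar X_{\underline s})\,dW_s+\int_0^t\kappa(\bar X_{\underline{s^-}})\,dZ_s .$$
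On the grid, this is Scheme (A) of [19] with Gaussian innovations.

We set $\bar\gamma_m=\gamma_n$ when $\Gamma_{n-1}\le m\tau<\Gamma_n$. All the steps used after time $m\tau$ are at most $\bar\gamma_m$.

### 1.6. Notations

The letters $C,c$ denote positive constants which may change between occurrences. We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ for $u\lesssim v\lesssim u$. The space $\mathcal C_b^\infty$ consists of the smooth functions which are bounded together with all their derivatives. We set
$$d_{TV}(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|,\qquad d_H^2(\mu,\mu')=\tfrac12\int\big(\sqrt{d\mu}-\sqrt{d\mu'}\big)^2 .$$
For probabilities, $d_H^2\le d_{TV}\le\sqrt2\,d_H$. The function $d_H^2$ is jointly convex and weakly lower semicontinuous. Finally,
$$\Psi(u)=u^2+\int(u^2|y|^2\wedge1)\,\pi(dy).$$

### 1.7. Organization of the paper

The main results are stated in Section 2. In Section 3 we deduce Theorem 1 from a Hellinger estimate over one period, which is proved in Sections 4 and 5. Section 6 contains the proof of the converse, Theorem 2. Section 7 gives an application to the weighted empirical measures.

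## 2. Main results

We first state our standing assumption.

**Assumption (S).**

1. *Regularity:* $\sigma$, $\kappa$ and $\nabla b$ belong to $\mathcal C_b^\infty$.
2. *Mean-reversion:* $\langle b(x),x\rangle\le\beta-\lambda|x|^2$ for some $\beta,\lambda>0$.
3. *Moment:* $\int_{|y|>1}|y|^{p_0}\pi(dy)<+\infty$ for some $p_0\in(0,1]$.

Some nondegeneracy is needed, since the Euler scheme of $\dot x=-x$ does not in general reach its equilibrium. We treat three situations.

**(N1)** *Hypoelliptic diffusions.* We have $\pi=0$. Let $V_1,\dots,V_l$ be the columns of $\sigma$ and let $V_0$ be the Stratonovich drift. There exist $q_0\ge 0$ and a finite family $\mathcal V$, taken among $V_1,\dots,V_l$ and their iterated Lie brackets with $V_0,\dots,V_l$, such that
$$\sum_{V\in\mathcal V}\langle V(x),e\rangle^2\ge c(1+|x|)^{-q_0}|e|^2\qquad\forall x,e\in\mathbb R^d.$$

**(N2)** *Arbitrary Lévy measure.* We have $\sigma\sigma^*\ge cI$ and $\kappa=I$. (Any constant $\kappa$ reduces to this case by replacing $Z$ with $\kappa Z$.)

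**(N3)** *Multiplicative jumps.* The matrix $\kappa$ has a bounded inverse, and $\sigma$ may be degenerate or zero. The measure $\pi$ has a density $\varpi$, smooth on $\mathbb R^d\setminus\{0\}$. For some $a,r>0$, we have $\varpi(y)\ge c|y|^{-d-a}$ when $|y|\le1$, and
$$\varpi(y)\ge c|y|^{-d-r},\qquad|\partial^\alpha\varpi(y)|\le C_\alpha|y|^{-d-r-|\alpha|}\qquad\text{for all }\alpha\text{ and }|y|\ge1 .$$

The condition on the steps is
$$\sum_{n\ge1}\gamma_n\Psi(\gamma_n)<+\infty. \tag{C}$$
By monotonicity, it is equivalent to $\sum_m\Psi(\bar\gamma_m)<+\infty$.

**Theorem 1.** *Assume (S), one of (N1), (N2), (N3), and (C). Let $\tau>0$ and $x_0\in\mathbb R^d$. There exists an invariant probability $\nu^*$ of (1) such that the stationary solution $X$ with marginal $\nu^*$ has the following properties.*

1. *As $m\to+\infty$,*
$$d_{TV}\Big(\mathcal L\big((\bar X_{k\tau})_{k\ge m}\big),\ \mathcal L\big((X_{k\tau})_{k\ge m}\big)\Big)\longrightarrow0 .$$
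2. *The processes $\bar X$ and $X$ can be defined on the same probability space so that, a.s.,*
$$\bar X_{m\tau}=X_{m\tau}\qquad\text{for all sufficiently large }m.$$

**Theorem 2.** *Assume (S) and one of (N1), (N2), (N3). There exists $\tau_0>0$, depending only on the equation, with the following property. Let $X$ be a stationary solution whose marginal $\nu$ is ergodic and has unbounded support. If $\tau\le\tau_0$ and (C) fails, then, for every $m$, the laws of $(\bar X_{k\tau})_{k\ge m}$ and $(X_{k\tau})_{k\ge m}$ are singular. Hence, under every coupling, $\bar X_{m\tau}\ne X_{m\tau}$ infinitely often a.s.*

**Remark 1.** Under (N2) or (N3), the process is strong Feller (see the proof of Lemma 3). It is also irreducible, by Girsanov's theorem under (N2) and by Lemma 7(c) under (N3). The invariant probability is therefore unique and has full support. In these cases, *the scheme is eventually exact for every $\tau>0$ if and only if (C) holds*.

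**Corollary 1.** *Under the assumptions and for the coupling of Theorem 1, a.s., for every Borel function $f$, the difference*
$$\sum_{m=1}^Mf(\bar X_{m\tau})-\sum_{m=1}^Mf(X_{m\tau})$$
*is constant for large $M$. Moreover, there exists a random ergodic invariant probability $\nu_\infty$ such that, for every $f\in L^1(\nu^*)$,*
$$\frac1M\sum_{m=1}^Mf(\bar X_{m\tau})\longrightarrow\nu_\infty(f)\qquad\text{a.s.}$$

Thus a Gaussian or stable limit theorem, a law of the iterated logarithm or a strong invariance principle holds for the observed scheme exactly when it holds for the exact sequence, and with the same constants. When there are several invariant measures, the result of [19] is that every weak limit is invariant. Corollary 1 gives a genuine limit, which is ergodic.

**Example 1.** If $\int|y|^2\pi(dy)<+\infty$, and in particular for diffusions, (C) reads $\sum\gamma_n^3<+\infty$. The exponent $1/3$ found in the CLT of [14] is thus also the threshold for exactness.

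**Example 2.** Let $Z$ be an $r$-stable process, $r\in(0,2)$, whose spectral measure has a smooth positive density, and let $\kappa$ have a bounded inverse. Then (N3) holds and (C) reads $\sum\gamma_n^{1+r}<+\infty$. For the Cauchy driven Ornstein–Uhlenbeck process simulated in [19], the scheme with steps $n^{-\theta}$, $\theta\in(0,1]$, is eventually exact for every $\tau$ if and only if $\theta>1/2$.

## 3. From one period to the infinite horizon

The proof of Theorem 1 rests on the following estimate, which does not use the mean-reversion.

**Proposition 1.** *Assume (S).1 and one of (N1), (N2), (N3), and fix $\tau>0$. There exist $C$, $q$ and $\gamma_*>0$ such that, for every $x$ and every partition of $[0,\tau]$ with mesh at most $\gamma\le\gamma_*$, the law $\bar P(x,\cdot)$ at time $\tau$ of the Euler scheme started at $x$ satisfies*
$$d_H^2\big(\bar P(x,\cdot),P_\tau(x,\cdot)\big)\le C\big(\gamma^2|x|^{2q}+\Psi(\gamma)\big).$$
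*Under (N2) or (N3), one can take $q=1$.*

We admit it in this section and prove three lemmas. The first is a version of the classical criteria of [10].

**Lemma 1.** *Let $\mathbf Q$ and $\mathbf P$ be the laws of two Markov chains $(\xi_m)$ on a Polish space, with transitions $Q_m$ and $Q'_m$. Set $H_m(x)=d_H(Q_m(x,\cdot),Q'_m(x,\cdot))$ and $\Sigma=\sum_mH_m^2(\xi_m)$.*

(i) *If the initial laws agree, then $d_{TV}(\mathbf Q,\mathbf P)\le\sqrt{2\varepsilon}+\mathbf Q(\Sigma>\varepsilon)$ for every $\varepsilon\in(0,1)$.*

(ii) *If $\Sigma=+\infty$ $\mathbf Q$-a.s., then $\mathbf P\perp\mathbf Q$, whatever the initial laws.*

*Proof.* Let $\ell_m$ be the density, evaluated at $\xi_{m+1}$, of the absolutely continuous part of $Q'_m(\xi_m,\cdot)$ with respect to $Q_m(\xi_m,\cdot)$. Under $\mathbf Q$, the conditional mean of $\sqrt{\ell_m}$ is $1-H_m^2(\xi_m)$.

(i) Let $T$ be the first $m$ such that $\sum_{k\le m}H_k^2(\xi_k)>\varepsilon$. Let $\mathbf P'$ be the law which uses $Q'_m$ for $m<T$ and $Q_m$ for $m\ge T$. The $\mathbf Q$-martingale
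$$\prod_{m<n\wedge T}\frac{\sqrt{\ell_m}}{1-H_m^2(\xi_m)}$$
has mean one, and its denominator is at least $1-\varepsilon$. Hence the Hellinger affinity of $\mathbf P'$ and $\mathbf Q$ up to any time $n$ is at least $1-\varepsilon$, so that $d_{TV}(\mathbf P',\mathbf Q)\le\sqrt{2\varepsilon}$. Since $\mathbf P$ and $\mathbf P'$ agree on $\{T=\infty\}$, every event $B$ satisfies $\mathbf Q(B)\le\mathbf Q(T<\infty)+\sqrt{2\varepsilon}+\mathbf P(B)$.

(ii) Without stopping, and with $0/0=1$, the same product is a nonnegative martingale, hence is a.s. bounded. Its denominator tends to $0$. So the likelihood ratio tends to $0$ $\mathbf Q$-a.s., which means that $\mathbf P\perp\mathbf Q$. ∎

**Lemma 2.** *Under the assumptions of Theorem 1, $\sum_m\bar\gamma_m^2|\bar X_{m\tau}|^{2q}<+\infty$ a.s.*

*Proof.* Under (N1), all the moments of the scheme are bounded in time, by iteration of the drift inequality of [19], Proposition 2. Since $\sum\bar\gamma_m^2<+\infty$, the result follows.

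Otherwise $q=1$. Let $E_m$ be the event that $Z$ has no jump larger than $1/\bar\gamma_m$ during $(m\tau,(m+1)\tau]$. By (C), $\sum\mathbb P(E_m^c)<+\infty$. Set $v_m=\int_{|y|\le1/\bar\gamma_m}|y|^2\pi(dy)$. Once those jumps are removed, an increment of $Z$ over a step $h$ has variance $hv_m$ and mean $O(h\sqrt{v_m})$. By (S), for small $h$, one step from $x$ leads to a second moment at most $(1-\lambda h)|x|^2+Ch(1+v_m)$.

Fix a large $m_0$ and set
$$u_m=\bar\gamma_m^2\,\mathbb E\big[|\bar X_{m\tau}|^2\,1_{E_{m_0}\cap\dots\cap E_{m-1}}\,\big|\,\bar X_{m_0\tau}\big].$$
Since $(\bar\gamma_m)$ is nonincreasing, $u_{m+1}\le e^{-\lambda\tau}u_m+C\Psi(\bar\gamma_m)$. Hence $\sum u_m<+\infty$, and the series of the lemma converges a.s. on $\bigcap_{m\ge m_0}E_m$. We conclude by letting $m_0\to+\infty$. ∎

**Lemma 3.** *Assume (S) and one of (N1), (N2), (N3). For every $x$, $P_t(x,\cdot)$ converges in total variation, as $t\to+\infty$, to an invariant probability $\nu_x$. Every invariant probability has a finite moment of order $p_0$.*

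*Proof.* The function $V=(1+|x|^2)^{p_0/2}$ satisfies $AV\le C-cV$. This gives the last assertion and the tightness of $(P_t(x,\cdot))_{t\ge0}$.

The law $P_\tau(x,\cdot)$ is absolutely continuous, and it is continuous in $x$ for $d_{TV}$. Under (N1), this follows from Hörmander's theorem. Under (N2) or (N3), the Euler transitions have these two properties, and they converge to $P_\tau$ locally uniformly by Proposition 1.

Along a subsequence, $\mu_T=T^{-1}\int_0^TP_t(x,\cdot)\,dt$ converges weakly to an invariant probability $\nu$. By the above continuity, $\mu_TP_\tau\to\nu$ in total variation. Let $O$ be the set where the density of $\nu$ is positive. For every $\varepsilon>0$, there is thus some $t\ge\tau$ such that $P_t(x,O^c)\le\varepsilon$. The restriction of $P_t(x,\cdot)$ to $O$ is absolutely continuous with respect to $\nu$.

We now use Greiner's theorem (see [8]): a positive contractive $C_0$-semigroup on an $L^1$ space which has a strictly positive fixed point and contains an integral operator converges strongly. It applies to the action of $(P_t)$ on densities with respect to $\nu$, because $P_\tau(y,\cdot)\ll\nu$ for $\nu$-a.e. $y$. Since $\varepsilon$ is arbitrary, $(P_t(x,\cdot))$ is a Cauchy family. ∎

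*Proof of Theorem 1.* Let $\mu_m$ be the law of $\bar X_{m\tau}$. Let $\varepsilon_m$ be the total variation distance between the law of $(\bar X_{k\tau})_{k\ge m}$ and that of the chain with transition $P_\tau$ and initial law $\mu_m$. By Proposition 1, (C) and Lemma 2, the series of the squared Hellinger distances converges a.s. along the scheme. Its remainders tend to $0$, so Lemma 1(i) gives $\varepsilon_m\to0$.

In particular, $d_{TV}(\mu_{m+k},\mu_mP_{k\tau})\le\varepsilon_m$ for every $k$. By Lemma 3, $\mu_mP_{k\tau}$ converges to an invariant probability as $k\to+\infty$. Hence $(\mu_m)$ converges in total variation, and its limit $\nu^*$ is invariant. The distance in assertion 1 is at most $\varepsilon_m+d_{TV}(\mu_m,\nu^*)$.

By the maximal coupling theorem ([9]; [23], Chapter 4), two random sequences in a Polish space can be coupled so as to agree eventually whenever the total variation distance between their shifts tends to $0$. We complete the two sequences into continuous time paths by using their conditional laws. This gives assertion 2. ∎

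*Proof of Corollary 1.* The first assertion is immediate. By Birkhoff's theorem for a stationary Markov chain, $M^{-1}\sum f(X_{m\tau})$ converges a.s. to $\bar f(X_0)$, where $\bar f$ is the $L^1(\nu^*)$-limit of the Cesàro means of $P_{m\tau}f$. By Lemma 3 and the density of bounded functions, $\bar f(x)=\nu_x(f)$. As $\nu_x$ is also the limit of the time averages of $P_t(x,\cdot)$, the family $(\nu_x)$ is the ergodic decomposition of $\nu^*$. We take $\nu_\infty=\nu_{X_0}$. ∎

## 4. The Hellinger estimate under (N1) and (N2)

In this section and the next, we compare the *coarse* scheme, built on a partition $0=t_0<\dots<t_n=\tau$, with the *fine* scheme obtained by adding the midpoints. We then sum over the successive halvings. This suffices because Euler schemes converge in law to the solution and $d_H$ is lower semicontinuous. We set $h_k=(t_k-t_{k-1})/2$.

Given a filtration $(\mathcal G_k)$, we say that an adapted sequence of tensors $(A_k)$ is *small* if
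$$|\mathbb E[A_k|\mathcal G_{k-1}]|\le Ch_k\qquad\text{and}\qquad\mathbb E[|A_k|^p|\mathcal G_{k-1}]\le C_ph_k\quad\forall p\ge2.$$

**Lemma 4.** *Let $(A_k)$ be small and $p\ge2$. For adapted sequences with values in a Hilbert space,*
$$\mathbb E\max_k\Big|\sum_{j\le k}A_jU_{j-1}\Big|^p\lesssim\sum_jh_j\,\mathbb E|U_{j-1}|^p. \tag{2}$$
*If $V_k=V_{k-1}+A_kV_{k-1}+c_k$, then*
$$\big\|\max_k|V_k|\big\|_p\lesssim\Big\|\max_k\Big|V_0+\sum_{j\le k}c_j\Big|\Big\|_p .$$

*Proof.* Subtract the conditional means, and apply the Burkholder–Rosenthal and Hölder inequalities. This gives (2). The second assertion follows from (2) and the discrete Gronwall lemma. ∎

We now assume (N1) or (N2), so that $\kappa$ may be taken constant. We condition on $N$ and set
$$R=1+|x|+\sum_{s\le\tau}|\Delta N_s|,\qquad\delta=\gamma R .$$
Under (N2), the constants below do not depend on $(x,N)$. Under (N1), they may grow like a power of $R$. We shall prove that
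$$d_H(\text{coarse scheme},\text{fine scheme})\lesssim\delta. \tag{3}$$
We may suppose that $\delta\le1$.

### 4.1. An interpolation between the two schemes

Let $F=(b,\sigma,\kappa)$. Denote by $\xi_k,\xi'_k$ the increments of $(t,W_t,Z_t)$ on the two halves of the $k$th step. Their Brownian parts are $\sqrt{h_k}G_k$ and $\sqrt{h_k}G'_k$, and the jump part of $\xi_k$ is $\Delta_kY+\Delta_kN$. For $\theta\in[0,1]$, set $X_0^\theta=x$, $u_k=F(X^\theta_{k-1})\xi_k$ and
$$X^\theta_k=X^\theta_{k-1}+u_k+\big((1-\theta)F(X^\theta_{k-1})+\theta F(X^\theta_{k-1}+u_k)\big)\xi_k'=:\Phi_k(X^\theta_{k-1}).$$
This is the coarse scheme for $\theta=0$ and the fine scheme for $\theta=1$.

Let $D$ be the gradient with respect to the standard Gaussian variables. We write $U\in\mathbb S$ if $\|D^jU\|_p\le C_{j,p}$ for all $j\ge0$ and $p\ge2$, uniformly in $\theta$ and in the partition. Expectations include the integration with respect to $Y$. The next lemma represents the error by duality, in the spirit of [7].

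**Lemma 5.** *We have $DX_n^\theta\in\mathbb S$. There exist random variables $\Lambda_\alpha$ with $\delta^{-1}\Lambda_\alpha\in\mathbb S$ such that, for every $\varphi\in\mathcal C_b^\infty$,*
$$\frac d{d\theta}\mathbb E\varphi(X_n^\theta)=\sum_{1\le|\alpha|\le3}\mathbb E\big[\Lambda_\alpha\,\partial^\alpha\varphi(X_n^\theta)\big]. \tag{4}$$

*Proof.* **Step 1.** We have $\|\max_k|X_k^\theta|\|_p\lesssim R$. Since $\kappa$ is constant, $\nabla\Phi_k-I$ and $\nabla^j\Phi_k$ for $j\ge2$, evaluated at $X^\theta_{k-1}$, are small. The difference $D^jX^\theta_k-\nabla\Phi_k\,D^jX^\theta_{k-1}$ is a sum of terms of two types.

- If no derivative falls directly on $(G_k,G_k')$, the term is a small tensor applied to derivatives of $X^\theta_{k-1}$ of lower order. Its sum over $k$ is controlled by (2).
- Otherwise, the term is $\sqrt{h_k}$ times a polynomially bounded expression in $G_k$, $G_k'$ and derivatives of lower order. These terms are orthogonal for different $k$, because $k$ is the largest Gaussian index occurring in the tensor.

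By induction on $j$ and Lemma 4, $\max_k|D^jX_k^\theta|$ has bounded moments for each $j\ge1$.

**Step 2.** We construct by induction a random differential operator $\Lambda^k$ such that (4) holds at index $k$, starting from $\Lambda^0=0$. By independence of the increments,
$$\frac d{d\theta}\mathbb E\varphi(X_k^\theta)=\mathbb E\big[\Lambda^{k-1}(\varphi\circ\Phi_k)(X^\theta_{k-1})\big]+\mathbb E\big[\nabla\varphi(X^\theta_k)\cdot\big(F(X^\theta_{k-1}+u_k)-F(X^\theta_{k-1})\big)\xi'_k\big].$$
By the chain rule, the first term is $\mathbb E[((I+A_k)\Lambda^{k-1})\varphi(X_k^\theta)]$. Here $A_k$ acts on the coefficients and is a polynomial without constant term in $\nabla\Phi_k-I$, $\nabla^2\Phi_k$ and $\nabla^3\Phi_k$. In particular, $(A_k)$ is small.

In the second term, write the increment of $F$ as $\int_0^1\nabla F(X^\theta_{k-1}+su_k)u_k\,ds$ and integrate by parts in $G_k'$. We obtain
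$$h_k\sum_{|\alpha|=1,2}\mathbb E\big[\partial^\alpha\varphi(X_k^\theta)\,e_{k,\alpha}\cdot u_k\big],$$
where $e_{k,\alpha}$ is a $\mathcal C_b^\infty$ function of $(X^\theta_{k-1},X^\theta_{k-1}+u_k)$. For the Brownian part of $u_k$, we integrate by parts once more, in $G_k$. It follows that $\Lambda^k=(I+A_k)\Lambda^{k-1}+c_k$, with
$$c_k=h_k^2e'_k+h_k\,e_k\cdot\big(h_kb(X^\theta_{k-1})+\Delta_kN\big)+h_k\,e_k\cdot\Delta_kY,$$
where $e'_k\in\mathbb S$ collects coefficients of order at most $3$.

**Step 3.** The Sobolev norms of the first two terms of $c_k$ are $O(h_k^2R+h_k|\Delta_kN|)$. Their sum over $k$ is $O(\delta)$.

For the last term, note that $\Delta_kY$ is centered, with moments $O(h_k)$ of every order $p\ge2$, and that $D^je_k$ is Lipschitz in $\Delta_kY$. Up to predictable factors with bounded moments, $h_kD^je_k\cdot\Delta_kY$ therefore has conditional mean $O(h_k^2)$ and conditional $p$th moment $O(h_k^{p+1})$. By the Burkholder–Rosenthal inequality, the maximum of its partial sums is $O(\gamma)$ in $L^p$.

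Finally, differentiating the recursion for $\Lambda^k$ produces terms $D^iA_k\otimes D^{j-i}\Lambda^{k-1}$ with $i\ge1$. They are of the two types described in Step 1. Induction on $j$ and Lemma 4 give $\|D^j\Lambda^n\|_p\lesssim\delta$. ∎

### 4.2. Integration by parts

Let $M^\theta=DX_n^\theta(DX_n^\theta)^*$. This matrix may be degenerate, and we regularize it as Bally and Talay do in [2]. Set $\varepsilon=\delta^2$.

**Lemma 6.** *We have $(M^\theta+\varepsilon^2I)^{-1}\in\mathbb S$.*

*Proof.* Let $M_t$ be the Malliavin matrix of $X_t$ with respect to $W$. It solves the linear equation
$$dM=\Big(\nabla b\,M+M\nabla b^*+\sum_i\nabla\sigma_iM\nabla\sigma_i^*+\sigma\sigma^*\Big)dt+\sum_i(\nabla\sigma_iM+M\nabla\sigma_i^*)\,dW^i,$$
whose coefficients are evaluated at $X_t$.

The inverse of $M_\tau$ has bounded moments. Under (N2), this follows from ellipticity, since the Jacobian of the flow and its inverse solve continuous linear equations with bounded coefficients. Under (N1), we use [13], Corollary 3.25: $\|(\det M_\tau)^{-1}\|_p$ is bounded by a power of $1+|x|$ times a negative power of the smallest eigenvalue, at $x$, of the quadratic form of (N1).

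The Malliavin matrix of $X_k^\theta$ satisfies
$$M^\theta_k=\nabla\Phi_kM^\theta_{k-1}\nabla\Phi_k^*+(D_k\Phi_k)(D_k\Phi_k)^*,$$
where $D_k$ is the gradient in $(G_k,G'_k)$. Expanding this relation shows that $(X_k^\theta,M_k^\theta)$ is a perturbed Euler scheme for $(X,M)$. Apply the Burkholder and Gronwall inequalities, first to $X$ and then to the linear equation for $M$. The strong error is then controlled by $\sqrt\gamma$, by the $L^p$ norms of
$$\int_0^\tau|X_t-X_{\underline t}|\,dt\qquad\text{and}\qquad\Big(\int_0^\tau(|X_t-X_{\underline t}|^2\wedge1)\,dt\Big)^{1/2},$$
and by their discrete analogues built on the $u_k$. All these quantities are $O(\sqrt\delta)$, for the following reasons. The drift is $O(R)$. The process $N$ has at most $R$ jumps, of total size at most $R$. The sum over the steps of the squared oscillations of the martingale part has bounded moments. Thus $\|M^\theta-M_\tau\|_p\lesssim\sqrt\delta$ for every $p$.

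By the Markov inequality, $M^\theta\ge M_\tau/2$ outside an event of probability $O(\delta^j)$, for every $j$. On that event, $\|(M^\theta+\varepsilon^2I)^{-1}\|\le\delta^{-4}$. So the inverse has bounded moments. Its derivatives are then controlled by Lemma 5. ∎

*Proof of (3).* Let $G_0$ be an additional standard Gaussian vector. The Malliavin matrix of $X_n^\theta+\varepsilon G_0$ is $M^\theta+\varepsilon^2I$, and (4) remains true for this variable. Apply three times the Malliavin integration by parts formula and Meyer's inequalities ([15], Sections 1.5 and 2.1), conditionally on $Y$. By Lemmas 5 and 6,
$$\frac d{d\theta}\mathbb E\varphi(X_n^\theta+\varepsilon G_0)=\mathbb E\big[\varphi(X_n^\theta+\varepsilon G_0)S_\theta\big]\qquad\text{with }\|S_\theta\|_2\lesssim\delta .$$
The positive density $p_\theta$ of $X_n^\theta+\varepsilon G_0$ therefore satisfies $\|\partial_\theta\sqrt{p_\theta}\|_{L^2}\le\|S_\theta\|_2/2$. Integrating in $\theta$ gives $d_H(p_0,p_1)\lesssim\delta$.

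It remains to remove $\varepsilon G_0$. Set $\vartheta=\det M^\theta/\det(M^\theta+\varepsilon^2I)$. Let $\chi:[0,1]\to[0,1]$ be smooth, null on $[0,1/2]$, with $\chi(1)=1$. Since $1-\vartheta\le\varepsilon^2\operatorname{Tr}(M^\theta+\varepsilon^2I)^{-1}$, we have $\mathbb E[1-\chi(\vartheta)]\lesssim\varepsilon^2$. Moreover,
$$\chi(\vartheta)(M^\theta)^{-1}=\frac{\chi(\vartheta)}{\vartheta}\,\frac{\operatorname{adj}M^\theta}{\det(M^\theta+\varepsilon^2I)}\in\mathbb S .$$
One integration by parts gives $|\mathbb E[\chi(\vartheta)\nabla\varphi(X_n^\theta+v)]|\lesssim\|\varphi\|_\infty$, uniformly in $v$. Hence the laws of $X_n^\theta$ and $X_n^\theta+\varepsilon G_0$ are at total variation distance $O(\varepsilon)$, and thus at Hellinger distance $O(\delta)$. This proves (3). ∎

*Proof of Proposition 1 under (N1) and (N2).* Summing (3) over the halvings bounds the conditional Hellinger distance between the scheme and the solution by $C\gamma R$. Under (N1), where $C$ is polynomial in $R$, this is the result.

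Under (N2), convexity gives $d_H^2\lesssim\mathbb E[1\wedge\gamma^2R^2]$. If $y_1,\dots,y_j$ are the jumps of $N$, then $1\wedge(\gamma\sum|y_i|)^2\le j\sum(1\wedge\gamma^2|y_i|^2)$. The expectation of the right-hand side is $O(\Psi(\gamma))$. ∎

## 5. The Hellinger estimate under (N3)

We now bound the *relative* error on the density, so that double jumps are compared with the law produced by a single large jump. We may suppose that $R:=1+|x|\le1/\gamma$, since Proposition 1 is otherwise trivial. Set $w(y)=(1+|y|)^{-d-r}$. We shall use the elementary inequality
$$w*(1+|\cdot|)^{-e}\lesssim(1+|\cdot|)^{-e}\qquad\text{for }0\le e\le d+r. \tag{5}$$

### 5.1. Decomposition of the transition

Set $B=(\sigma,\kappa)$. Fix $\rho>0$ small enough, in terms of $\|\nabla B\|_\infty$, for all the one-step and two-step maps below to have a Jacobian within $1/2$ of the identity when $\gamma_*$ is small. Let $\chi$ be a smooth cutoff equal to $1$ on $\{|\zeta|\le\rho\}$ and to $0$ outside $\{|\zeta|\le2\rho\}$.

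Let $\chi_0$ be a smooth cutoff equal to $1$ near $0\in\mathbb R^d$. For a small $c>0$, set $\varpi_0=(1-\chi_0)\varpi+c\chi_0$. Then $\varpi_0\le\varpi$ and $\varpi_0\asymp w$. We write $Z$ as the sum of a compound Poisson process $N^0$ with intensity $\varpi_0$, of an independent centered Lévy process $Z^0$ and of a linear drift. The drift is absorbed in $b$.

Let $\zeta$ be the increment of $(W,Z^0)$ over a step $h$. If the support of $\chi_0$ is small enough, Bennett's inequality gives $\mathbb P(|\zeta|>\rho/2)\lesssim h^3$. We replace the Euler transition with the sub-Markov kernel
$$\Pi_hg(y)=\mathbb E\big[\chi(\zeta)\,g\big(y+hb(y)+B(y)\zeta+\kappa(y)N^0_h\big)\big].$$
This removes a mass $O(\gamma^2)$ from the law at time $\tau$, which is harmless.

Write $\Pi_h=S_h+K_h$, according to whether $N^0$ has no jump or at least one jump. The operator $K_h$ has the kernel
$$k_h(y,z)=|\det\kappa(y)|^{-1}\,\mathbb E\big[\chi(\zeta)\,n_h\big(\kappa(y)^{-1}(z-y-hb(y)-B(y)\zeta)\big)\big],$$
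where $n_h=e^{-h\int\varpi_0}\sum_{j\ge1}h^j\varpi_0^{*j}/j!$.

For each $j$, the norm $\max_{|\alpha|\le j}\sup_y(1+|y|)^{d+r+|\alpha|}|\partial^\alpha f(y)|$ is, up to a constant, submultiplicative for the convolution. To see this at a large point $y$, cut one factor smoothly at a radius of order $|y|/4$. Put the derivatives on the outer piece, and on the other factor in the case of the inner piece. Hence $n_h=h\varpi_0+O(h^2)$ for these norms, and
$$|\partial_y^\alpha\partial_z^{\alpha'}k_h(y,z)|\lesssim h\,w(z-y-hb(y))\lesssim k_h(y,z). \tag{6}$$

### 5.2. Stability and smoothing

Let $(m_t)_{t\le\tau}$ be an integral curve of $b$ with $|m_t|\lesssim1/\gamma$. Set
$$\|g\|_{t,j,e}=\max_{|\alpha|\le j}\sup_y(1+|y-m_t|)^e|\partial^\alpha g(y)| .$$
Let $\Pi_{s,t}$ be the product of the kernels $\Pi_h$ along a partition of $[s,t]$ with mesh at most $\gamma$. Adjoints are taken with respect to the Lebesgue measure.

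**Lemma 7.** *Let $j\ge0$ and $0\le e\le d+r$.*

(a) *$\|\Pi_{s,t}g\|_{s,j,e}\lesssim\|g\|_{t,j,e}$ and $\|\Pi^*_{s,t}g\|_{t,j,e}\lesssim\|g\|_{s,j,e}$.*

(b) *If $t-s\ge\tau/3$, then $\Pi_{s,t}$ has a smooth density $p_{s,t}$, and*
$$\|p_{s,t}(m_s,\cdot)\|_{t,j,d+r}+\|p_{s,t}(\cdot,m_t)\|_{s,j,d+r}\lesssim1 .$$

(c) *$p_{0,\tau}(m_0,z)\gtrsim w(z-m_\tau)$ for $|z-m_\tau|\le1/\gamma$.*

*Proof.* (a) A product $S$ of kernels $S_h$ over $[s,t]$ and its adjoint have the form
$$Sg(y)=\mathbb E[\omega\,g(\Phi(y))],\qquad S^*g(z)=\mathbb E\big[\omega\,g(\Phi^{-1}(z))\det\nabla\Phi^{-1}(z)\big].$$
The weight $\omega\in[0,1]$ does not depend on the space variable. The map $\Phi$ is a composition of independent diffeomorphisms $y\mapsto y+hb(y)+B(y)\tilde\zeta$, with $\tilde\zeta=\zeta1_{|\zeta|\le2\rho}$.

For each of these maps and for its inverse, the Jacobian minus $I$ and the higher derivatives are the sum of a term linear in $\tilde\zeta$ and of a term $O(h+|\tilde\zeta|^2)$. They are therefore small in the sense of Section 4. Let $\Phi^\circ$ be the composition without noise. By Lemma 4, $\Phi(y)-\Phi^\circ(y)$ and the derivatives of $\Phi$ at $y$ have moments bounded uniformly in $y$. The same holds for $\Phi^{-1}$, by reading the steps backward.

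Furthermore, $\Phi^\circ$ is uniformly bi-Lipschitz, and $|\Phi^\circ(m_s)-m_t|\lesssim\gamma(1+\sup|m|)\lesssim1$. This proves (a) for $S$ and $S^*$.

By (5) and (6), $K_h$ and $K_h^*$ have norm $O(h)$. Expand $\Pi_{s,t}$ according to the positions of the factors $K_h$. The terms with $i$ such factors have total norm at most $C(C\tau)^i/i!$, and (a) follows.

(b) Consider first the terms with at least one factor $K_h$. For the first bound, we sort them according to the first such factor. Just after it, the density is $\mathbb E[\omega\,k_h(\Phi(m_s),\cdot)]$, whose norm is $O(h)$. We then apply (a) and sum over the position of this factor. For the second bound, we use the last factor $K_h$ and the function $\mathbb E[\omega\,k_h(\cdot,\Phi^{-1}(m_t))\det\nabla\Phi^{-1}(m_t)]$.

In the remaining term $S$, a small jump plays the same role. Let $\phi$ be a smooth even probability density supported in $\{1/2<|y|<1\}$, and set $\phi_i=2^{id}\phi(2^i\cdot)$. By (N3), the Lévy density of $Z^0$ dominates $c\sum_{i\ge i_0}2^{ia}\phi_i$. Thus $Z^0$ contains independent compound Poisson components with rates $c2^{ia}$ and jump laws $\phi_i$.

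Let $i^*$ be the smallest index whose component jumps in $[s,t]$, and let $s^*$ be the first time at which it does. Then $\mathbb P(i^*>i)\le\exp(-c2^{ia})$. Given $(i^*,s^*)$, the size of this jump has density $\phi_{i^*}$ and is independent of the rest of the noise. This rest is still centered, with independent increments and the same moment bounds.

Integrating over the jump, the step which contains $s^*$ has a kernel whose derivatives of order $j$ are $O(2^{i^*(d+j)}w(z-y-hb(y)))$. We argue as for $K_h$, and conclude since $\mathbb E\,2^{i^*(d+j)}<+\infty$.

(c) Let $(m'_t)$ be the integral curve ending at $z$. We keep the terms with exactly one factor $K_h$, on a step $[u,u+h]$. Such a term equals
$$\mathbb E\big[\omega\,\omega'\,k_h\big(\Phi(m_0),\Phi'^{-1}(z)\big)\det\nabla\Phi'^{-1}(z)\big].$$
The logarithm of the determinant is a sum of small terms, so it is bounded in $L^2$. Hence, with probability at least $1/2$, the weights and the determinant are bounded below, $\Phi(m_0)=m_u+O(1)$ and $\Phi'^{-1}(z)=m'_u+O(1)$. By (6), the term is at least $c\,h\,w(m'_u-m_u)\asymp h\,w(z-m_\tau)$. We sum over the steps. ∎

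### 5.3. The local error

We say that an operator $E$ has *size $\varepsilon$* if, whenever $|m|\lesssim1/\gamma$ and $|\partial^\alpha g|\le w(\cdot-m)$ for $|\alpha|\le3$,
$$|Eg(y)|+|E^*g(y)|\lesssim\varepsilon\,(1+|m|+|y-m|)\,w(y-m).$$

**Lemma 8.** *For $2h\le\gamma$, the operator $E_h=\Pi_h\Pi_h-\Pi_{2h}$ has size $h^2$.*

*Proof.* Call *elementary* an operator $g\mapsto v\cdot(\partial^\alpha g)\circ\psi$, with $|\alpha|\le3$, such that:

- $v$ and its derivatives are $O(1+|y|)$;
- $\|\nabla\psi-I\|\le1/2$, the higher derivatives of $\psi$ are bounded, and $|\psi(y)-y|\lesssim1+\gamma|y|$.

Such an operator has size $1$, since $1+|\psi(y)-m|\asymp1+|y-m|$.

**The terms without $K_h$.** Let $\zeta,\zeta'$ be two independent increments. Set $u=hb(y)+B(y)\zeta$ and
$$\psi^\theta(y)=y+2hb(y)+B(y)(\zeta+\zeta')+\theta\big[h\big(b(y+u)-b(y)\big)+\big(B(y+u)-B(y)\big)\zeta'\big].$$
Up to the factor $e^{-2h\int\varpi_0}$, the function $(S_hS_h-S_{2h})g$ equals
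$$\mathbb E\big[\chi(\zeta)\chi(\zeta')(g\circ\psi^1-g\circ\psi^0)\big]+\mathbb E\big[\big(\chi(\zeta)\chi(\zeta')-\chi(\zeta+\zeta')\big)\,g\circ\psi^0\big].$$
The second term is a mixture of elementary operators with total mass $O(h^3)$.

In the first term, $g\circ\psi^1-g\circ\psi^0$ is a bilinear form in $u$ and $(h,\zeta')$, with coefficient
$$\int_0^1\!\!\int_0^1\nabla g(\psi^\theta(y))\,\nabla(b,B)(y+su)\,ds\,d\theta .$$
To each factor $\zeta$ or $\zeta'$ of this bilinear form we apply the identity
$$\mathbb E[\chi(\zeta)\zeta\,Q(\zeta)]=\mathbb E[\chi(\zeta)\zeta]\,Q(0)+\int_0^1\mathbb E\big[\chi(\zeta)\,\zeta\,(\zeta\cdot\nabla Q)(s\zeta)\big]\,ds. \tag{7}$$
Since $|\mathbb E[\chi(\zeta)\zeta]|+\mathbb E|\zeta|^2\lesssim h$, we obtain a mixture of elementary operators with total mass $O(h^2)$. Thus $S_hS_h-S_{2h}$ has size $h^2$. In the same way, $S_h-I$ has size $h$.

**The other terms.** They can be written
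$$K_h(S_h-I)+(S_h-I)K_h+K_hK_h+(2K_h-K_{2h}).$$
The first three have size $h^2$ by (5) and (6). For the last one, replace $n_h$ with $h\varpi_0$, remove $\zeta$ by Taylor's formula, and then remove $hb(y)$. This gives
$$\Big|k_h(y,z)-\frac{h\,\varpi_0(\kappa(y)^{-1}(z-y))}{|\det\kappa(y)|}\Big|\lesssim h^2w(z-y-hb(y))+h^2|b(y)|\int_0^1w(z-y-shb(y))\,ds .$$
The leading terms of $2k_h$ and $k_{2h}$ cancel, and (5) concludes the proof. ∎

*Proof of Proposition 1 under (N3).* Let $p$ and $p'$ be the coarse and fine densities at time $\tau$. Let $(m_t)$ be the integral curve starting at $x$, and let $|z-m_\tau|\le1/\gamma$. We have
$$\Pi^{\rm fine}_{0,\tau}-\Pi^{\rm coarse}_{0,\tau}=\sum_k\Pi^{\rm fine}_{0,t_{k-1}}\,E_{h_k}\,\Pi^{\rm coarse}_{t_k,\tau}.$$

If $t_{k-1}\ge\tau/3$, we apply Lemma 7(b) to the first factor and Lemma 8 to $E_{h_k}^*$. We then apply Lemma 7(a) to the adjoint of the last factor, with $e=d+r$ and $e=d+r-1$. The kernel of the $k$th term at $(x,z)$ is thus $O\big(h_k^2(R+|z-m_\tau|)\,w(z-m_\tau)\big)$.

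Otherwise $\tau-t_k\ge\tau/3$. We then read the product from the right, using the integral curve $(m'_t)$ ending at $z$. We get the same bound, since $|x-m_0'|\asymp|z-m_\tau|$. Therefore,
$$|p'(x,z)-p(x,z)|\lesssim\gamma\,(R+|z-m_\tau|)\,w(z-m_\tau).$$

We use $(\sqrt{p'}-\sqrt p)^2\le(p'-p)^2/p$ and Lemma 7(c) on $\{|z-m_\tau|\le1/\gamma\}$, and Lemma 7(b) elsewhere. This yields
$$d_H^2(\text{coarse},\text{fine})\lesssim\gamma^2+\int_{|y|\le1/\gamma}\gamma^2(R+|y|)^2w(y)\,dy+\int_{|y|>1/\gamma}w(y)\,dy\lesssim\gamma^2|x|^2+\Psi(\gamma).$$
Under (N3), $\Psi(\gamma)$ is of order $\gamma^r$, $\gamma^2\log(1/\gamma)$ or $\gamma^2$, according to whether $r<2$, $r=2$ or $r>2$. Hence $\sum_{j\ge0}\Psi(2^{-j}\gamma)^{1/2}\lesssim\Psi(\gamma)^{1/2}$, and we can sum over the halvings. ∎

## 6. Necessity of the condition on the steps

We prove Theorem 2 by identifying the first order error of Talay and Tubaro [22] far from the origin. Let $(\phi_t)$ be the flow of $b$. Fix a smooth compactly supported function $f:\mathbb R^d\to\mathbb R^d$ such that $f(z)=z$ near $0$. Set
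$$\Psi_1(u)=u+\int_{|y|>1}(u|y|\wedge1)\,\pi(dy).$$

**Lemma 9.** *Let $\tau\le1/2$ and $1\le|x|\le\tau/\gamma$. Consider a partition of $[0,\tau]$ with mesh at most $\gamma$ whose steps, except the first and the last, are at least $(1-\tau)\gamma$. For the scheme and the solution started at $x$,*
$$\Big|\mathbb Ef(\bar X_\tau-\phi_\tau(x))-\mathbb Ef(X_\tau-\phi_\tau(x))+\frac\gamma2\big(b(\phi_\tau(x))-b(x)\big)\Big|\le C\big(\tau^{3/2}\gamma|x|+\Psi_1(\gamma)\big),$$
*where $C$ does not depend on $\tau$.*

*Proof.* Multiply $\pi$ by $\chi(\gamma\,\cdot)$, where $\chi$ is a smooth cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. This changes both expectations by $O(\Psi_1(\gamma))$. We work with the modified equation.

Let $A_v=b(v)\cdot\nabla+L_v$ be the generator with coefficients frozen at $v$. The following two facts hold uniformly in $\gamma$.

- If $g$ stays in a bounded subset of $\mathcal C_b^\infty$, so does $(v,z)\mapsto L_vg(z)$. Under (N3), for the large jumps, we change variables so that the derivatives in $v$ fall on the density.
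- The operators $P_t$, $t\le1$, are bounded on each space $\mathcal C_b^j$. Without the large jumps, this follows by differentiating the flow. The large jumps are a bounded perturbation on $\mathcal C_b^j$.

Set $y_s=\phi_s(x)$, $f_s=f(\cdot-y_s)$ and $g_s=P_{\tau-s}f_\tau$. As $f$ has compact support, $(\partial_s+A)f_s$ is bounded in $\mathcal C_b^\infty$. Hence $g_s-f_s=O(\tau)$ in every $\mathcal C_b^j$.

Set $\Theta_s(v,z)=A_vg_s(z)$. By Itô's formula, the difference of the two expectations is
$$\int_0^\tau\mathbb E\big[\Theta_s(\bar X_{\underline s},\bar X_s)-\Theta_s(\bar X_s,\bar X_s)\big]\,ds .$$
Since $\nabla_v\Theta_s$ is bounded in $\mathcal C_b^\infty$,
$$\Theta_s(v,z)-\Theta_s(z,z)=-\nabla_v\Theta_s(v,v)(z-v)+O\big(|z-v|^2\wedge|z-v|\big).$$
Given $\bar X_{\underline s}=v$, the increment $\bar X_s-v$ is the sum of three terms: $(s-\underline s)b(v)$, a centered variable with variance $O(\gamma)$, and large jumps with first moment $O(\Psi_1(\gamma))$. The conditional expectation of the integrand is therefore
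$$-(s-\underline s)\,\nabla_v\Theta_s(v,v)\,b(v)+O\big(\gamma^2|b(v)|^2+\Psi_1(\gamma)\big).$$
For $v=\bar X_{\underline s}$, Gronwall's lemma and the condition $\gamma|x|\le\tau$ give
$$\gamma^2\,\mathbb E|b(v)|^2\lesssim\tau\gamma|x|+\Psi_1(\gamma),\qquad\gamma\,\mathbb E|v-y_s|\lesssim\Psi_1(\gamma),\qquad\mathbb E[|v-y_s|\wedge1]\lesssim\sqrt\tau .$$
We may thus replace $v$ with $y_s$, and then $g_s$ with $f_s$, within the announced error.

Set $\tilde b(v)=A_vf(0)$. The function $\tilde b-b$ is bounded in $\mathcal C_b^\infty$. Since $A_v$ commutes with translations, what remains is
$$-\int_0^\tau(s-\underline s)\,\frac d{ds}\tilde b(y_s)\,ds .$$
The first two derivatives of $s\mapsto\tilde b(y_s)$ are $O(|x|)$ and $O(|x|^2)$. Replacing $s-\underline s$ with $\gamma/2$ therefore costs $O(\tau\gamma^2|x|^2+\tau^2\gamma|x|+\gamma^2|x|)$. After integration, replacing $\tilde b$ with $b$ costs $O(\gamma)$. ∎

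*Proof of Theorem 2.* Write $\xi_m=X_{m\tau}$ and $a_m=\bar\gamma_m|\xi_m|$. Let $H_m(x)$ be the Hellinger distance between $P_\tau(x,\cdot)$ and the transition of the scheme over $[m\tau,(m+1)\tau]$. Set
$$\Omega_0=\Big\{\sum_mH_m^2(\xi_m)<+\infty\Big\}.$$
By Lemma 1(ii), with $\mathbf Q$ the law of the exact chain, it suffices to prove that $\mathbb P(\Omega_0)>0$ implies (C).

We shall use Lévy's lemma: a series of uniformly bounded, nonnegative, adapted variables a.s. converges if and only if the series of their conditional expectations does. We shall also use the bound
$$\sup_x\mathbb E_x\sup_{t\le T}|X_t-\phi_t(x)|^{p_0}<+\infty\qquad\forall T>0, \tag{8}$$
which follows from Gronwall's lemma because $\sigma$ and $\kappa$ are bounded.

**Step 1. A lower bound for the Hellinger distances.** By (S), there exists $L>0$ such that $|b(\phi_t(x))-b(x)|\ge c|x|$ for large $|x|$ and $t\in[L,L+1]$. Set $J=\lceil L/\tau\rceil$. We call $m$ *regular* if $\bar\gamma_{m+J}\ge(1-\tau)\bar\gamma_m$.

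Along the irregular indices of a class modulo $J$, the sequence $\bar\gamma_m$ decreases geometrically. Since $\nu$ has a moment of order $p_0$,
$$\sum_{m\text{ irregular}}(a_m^2\wedge1)<+\infty\qquad\text{a.s.} \tag{9}$$

Set $R_m=K\Psi_1(\bar\gamma_m)/\bar\gamma_m$, with $K$ large. Suppose that $m$ is regular, that $|\xi_m|\ge R_m$ and that $a_m\le c_0$, with $c_0$ small. By (8), with conditional probability at least $1/2$, we have $\xi_{m+j}=\phi_{j\tau}(\xi_m)+O(1)$ for all $j\le J$.

On this event, apply Lemma 9 with $\gamma=\bar\gamma_m$ at each point $\xi_{m+j}$, $j<J$. Each difference of expectations is $O(H_{m+j}(\xi_{m+j}))$, and the main terms telescope up to $O(J\bar\gamma_m)$. Hence
$$C\sum_{j<J}H_{m+j}(\xi_{m+j})\ge\big(c-C(L+1)\sqrt\tau\big)a_m-CJ\,\Psi_1(\bar\gamma_m).$$
We choose $\tau_0$ so that the bracket is at least $c/2$ for $\tau\le\tau_0$. For such a $\tau$, we then fix $K$ and $c_0$ so that Lemma 9 applies and the right-hand side is at least $ca_m/4$. By Lévy's lemma, applied in each class modulo $J$, and by (9),
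$$\sum_m(a_m^2\wedge1)\,1_{\{|\xi_m|\ge R_m,\ a_m\le c_0\}}<+\infty\qquad\text{a.s. on }\Omega_0. \tag{10}$$

**Step 2. Removal of the restriction $a_m\le c_0$.** By (S) and (8), there exist $0<c_1<c_2<1$ such that, starting from a large $x$, we have $c_1|x|\le|X_\tau|\le c_2|x|$ except with probability $O(|x|^{-p_0})$. Summing a geometric series, we find $R_*$ such that, from any point and with probability at least $1/2$, the chain satisfies these inequalities until it enters $\{|x|\le R_*\}$.

Consider the decreasing events
$$B_m=\big\{\exists n>m:\ a_{n-1}>c_0\ge a_n\ \text{ and }\ |\xi_n|\ge c_1|\xi_{n-1}|\big\}.$$
For large $m$, the conditional probability of $B_m$ is at least $1/2$ on $\{a_m>c_0\}$. By Lévy's zero-one law, if $a_m>c_0$ infinitely often, then a.s. there are infinitely many such indices $n$.

For large $n$ of this kind, $n-1$ is regular by (9), so that $a_n\ge c_1c_0/2$. Then $|\xi_n|\ge R_n$, since $\Psi_1(\bar\gamma_n)\to0$. This contradicts (10). Therefore $a_m\le c_0$ eventually on $\Omega_0$, and
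$$\sum_m(a_m^2\wedge1)\,1_{\{|\xi_m|\ge R_m\}}<+\infty\qquad\text{a.s. on }\Omega_0. \tag{11}$$

**Step 3. Conclusion.** As $\nu$ is ergodic, Lemma 3 gives $\nu_x=\nu$ for $\nu$-a.e. $x$, so the sequence $(\xi_m)$ is mixing. It therefore visits each set of positive measure with a positive asymptotic frequency. By Abel's transform, a nonincreasing sequence which is summable along these visits is summable.

Suppose first that $\int|y|^2\pi(dy)<+\infty$. Then $\Psi(u)\asymp u^2$ and $(R_m)$ is bounded. Since $\nu$ has unbounded support, (11) gives $\sum\bar\gamma_m^2<+\infty$, which is (C).

Suppose now that $\int|y|^2\pi(dy)=+\infty$. Then $u^2=o(\Psi(u))$ as $u\to0$. For every $M\ge1$, the Cauchy–Schwarz inequality gives
$$\Psi_1(u)\le C_Mu+\big(\pi(|y|>M)\,\Psi(u)\big)^{1/2},$$
so that $\Psi_1^2=o(\Psi)$.

Let $\xi_{m-1}$ lie in a fixed ball of positive $\nu$-measure. If $N$ has exactly one jump $y$ in the next period and $|y|$ is large, then $|\xi_m|\ge c|y|$ with probability at least $1/2$, because $\kappa^{-1}$ is bounded. For a large constant $C$, the conditional expectation of the $m$th term of (11) is thus at least
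$$c\int_{|y|\ge CR_m}(\bar\gamma_m^2|y|^2\wedge1)\,\pi(dy)\ge c\big(\Psi(\bar\gamma_m)-C'\Psi_1^2(\bar\gamma_m)\big).$$
For large $m$, this is at least $c\Psi(\bar\gamma_m)/2$. Lévy's lemma and the remark on frequencies give $\sum\Psi(\bar\gamma_m)<+\infty$. ∎

## 7. A theoretical application

We return to the empirical measures of [14] and [19], which use all the points of the grid with weights equal to the steps:
$$\bar\nu_T(f)=\frac1T\int_0^Tf(\bar X_{\underline s})\,ds .$$
The known CLTs say that they have the same fluctuations as the exact ergodic average, at the scale $T^{-1/2}$. The hypoelliptic case of Proposition 1 shows that the two can agree up to an error of order $1/T$.

**Theorem 3.** *Assume (S), $\pi=0$, $\sigma\sigma^*\ge cI$ and $\sum\gamma_n^3<+\infty$. Let $f\in\mathcal C_b^\infty$ satisfy $\inf_x\sum_{1\le|\alpha|\le k}|\partial^\alpha f(x)|>0$ for some $k$. Then the scheme can be coupled with a stationary solution $X$ so that*
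$$\sup_{T>0}\Big|T\,\bar\nu_T(f)-\int_0^Tf(X_s)\,ds\Big|<+\infty\qquad\text{a.s.}$$

This applies, for instance, to $f(x)=\cos\langle u,x\rangle$ with $u\ne0$.

*Proof.* Add the coordinate $I_t=\int_0^tf(X_s)\,ds$. The Euler scheme of $(X,I)$ is $(\bar X_t,t\,\bar\nu_t(f))$.

For this enlarged system, the last component of the bracket $[V_{i_1},[\dots,[V_{i_j},V_0]]]$, with $i_1,\dots,i_j\ge1$, is $V_{i_1}\cdots V_{i_j}f$. Its other components are $O(1+|x|)$. By ellipticity, each $\partial^\alpha f$ with $1\le|\alpha|\le k$ is a combination, with bounded coefficients, of these functions for $j\le k$. Hence (N1) holds for $(X,I)$.

By translation invariance in $I$, Proposition 1 bounds the squared Hellinger distance between the exact and approximate transitions of the chain $(X_{m\tau},I_{m\tau}-I_{(m-1)\tau})$ by $C\bar\gamma_m^2(1+|x|^{2q})$. The moments of $\bar X$ are bounded, so Lemma 1(i) applies. By Theorem 1, the law of $\bar X_{m\tau}$ converges in total variation to the invariant probability.

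As in the proof of Theorem 1, we obtain a coupling under which the two enlarged chains eventually agree. The difference in the statement is then eventually constant along the multiples of $\tau$. It varies by at most $2\tau\|f\|_\infty$ within each period. ∎

## References

[1] Bally, V. and Qin, Y. (2024). Approximation for the invariant measure with applications for jump processes (convergence in total variation distance). *Stochastic Process. Appl.* **176**.

[2] Bally, V. and Talay, D. (1996). The law of the Euler scheme for stochastic differential equations. I. *Probab. Theory Related Fields* **104** 43–60.

[3] Benaïm, M., Bouguet, F. and Cloez, B. (2017). Ergodicity of inhomogeneous Markov chains through asymptotic pseudotrajectories. *Ann. Appl. Probab.* **27** 3004–3049.

[4] Blanchet, J., Jin, J. and Liu, H. (2026). Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.

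[5] Chen, P., Deng, C.-S., Schilling, R. L. and Xu, L. (2023). Approximation of the invariant measure of stable SDEs by an Euler–Maruyama scheme. *Stochastic Process. Appl.* **163** 136–167.

[6] Clément, E. (2023). Hellinger and total variation distance in approximating Lévy driven SDEs. *Ann. Appl. Probab.* **33** 2176–2209.

[7] Clément, E., Kohatsu-Higa, A. and Lamberton, D. (2006). A duality approach for the weak approximation of stochastic differential equations. *Ann. Appl. Probab.* **16** 1124–1154.

[8] Gerlach, M. and Glück, J. (2017). On a convergence theorem for semigroups of positive integral operators. *C. R. Math. Acad. Sci. Paris* **355** 973–976.

[9] Goldstein, S. (1979). Maximal coupling. *Z. Wahrsch. Verw. Gebiete* **46** 193–204.

[10] Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

[11] Kakutani, S. (1948). On equivalence of infinite product measures. *Ann. of Math.* **49** 214–224.

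[12] Konakov, V. and Menozzi, S. (2011). Weak error for stable driven stochastic differential equations: Expansion of the densities. *J. Theoret. Probab.* **24** 454–478.

[13] Kusuoka, S. and Stroock, D. (1985). Applications of the Malliavin calculus. II. *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* **32** 1–76.

[14] Lamberton, D. and Pagès, G. (2002). Recursive computation of the invariant distribution of a diffusion. *Bernoulli* **8** 367–405.

[15] Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer.

[16] Pagès, G. and Panloup, F. (2012). Ergodic approximation of the distribution of a stationary diffusion: Rate of convergence. *Ann. Appl. Probab.* **22** 1059–1100.

[17] Pagès, G. and Panloup, F. (2023). Unadjusted Langevin algorithm with multiplicative noise: Total variation and Wasserstein bounds. *Ann. Appl. Probab.* **33** 726–779.

[18] Pagès, G. and Rey, C. (2018). Discretization of the ergodic functional central limit theorem. arXiv:1801.05710.

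[19] Panloup, F. (2008). Recursive computation of the invariant measure of a stochastic differential equation driven by a Lévy process. *Ann. Appl. Probab.* **18** 379–426.

[20] Panloup, F. (2008). Computation of the invariant measure for a Lévy driven SDE: Rate of convergence. *Stochastic Process. Appl.* **118** 1351–1384.

[21] Pei, Q. and Xu, L. (2025). Functional central limit theorem for Euler–Maruyama scheme with decreasing step sizes. arXiv:2511.04019.

[22] Talay, D. and Tubaro, L. (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. *Stochastic Anal. Appl.* **8** 483–509.

[23] Thorisson, H. (2000). *Coupling, Stationarity, and Regeneration*. Springer.
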